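\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tra}{Tra}
\DeclareMathOperator{\id}{id}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{A direct construction of Schur covers of skew braces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Letourmy and Vendramin showed that every finite skew brace has a Schur
cover. We give a short proof that uses one averaging identity and two
textbook facts about abelian groups. The identity also shows that the
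order of a finite skew brace annihilates its Schur multiplier. We add
short proofs of the isoclinism and lifting theorems for Schur covers.
\end{abstract}

\maketitle

\section*{Introduction}

Braces \cite{Rump} and skew braces \cite{GV} arose from the study of
set-theoretic solutions of the Yang--Baxter equation. Much of group
theory has a counterpart for them, including the description of
extensions by factor sets \cite{RY1}.

Letourmy and Vendramin \cite{LV} carried Schur's theory of covering
groups \cite{Schur} over to this setting. Their main theorem says that
a finite skew brace $Q$ has a Schur cover. To prove it, they bound the
exponent of the multiplier $M_b(Q)$ by $|Q|^2$, normalize a factor set
for each cyclic factor of $M_b(Q)$, and assemble these through a product
formula for cohomology. They then recognize the resulting extension as
a cover by a transgression criterion, which they derive from a
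Hochschild--Serre exact sequence.

Belwal, Rathee and Singh \cite{BRS} take the same route for relative
Rota--Baxter groups. Later work brings in homology and the group
$(Q,+)\rtimes(Q,\circ)$. Gran, Letourmy and Vendramin \cite{GLV} prove
Hopf formulae. Rathee and Yadav \cite{RY2} embed $M_b(Q)$ in two copies
of the multiplier of the semidirect product. They recover the bound
$|Q|^2$ and obtain the bound $|Q|$ in special cases, such as braces of
odd prime-power order. Letourmy \cite{L} constructs a homology theory in
all degrees, in which the covers of a finite perfect skew brace are its
universal central extensions.

This note proves the existence theorem directly
(Theorem~\ref{thm:existence}). We choose a complement $X$ to the
coboundaries in the group of factor sets. Evaluation is then a factor
set with values in the dual of $X$, and its extension is a cover because
$X$ contains no non-trivial coboundary. The proof needs no exact
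sequence, transgression, normalization of representatives, product
formula or auxiliary semidirect product. Its only preliminary result
is Lemma~\ref{lem:average}, which also gives the sharp bound
$\exp M_b(Q)\mid |Q|$ for every finite skew brace. After the existence
proof we treat the other two general theorems announced in \cite{LV},
on isoclinism (Theorem~\ref{thm:isoclinism}) and on lifting
(Theorem~\ref{thm:lift}). We use the definitions of \cite{LV}, but none
of its results.

The ingredients have the following sources. For groups, dualizing a
complement of the coboundaries is classical; our model is
\cite[Theorems 11.15 and 11.17]{Isaacs}. For skew braces, such a
complement appears in \cite[Lemma 3.8]{LV}, where it is deduced from
the existence of covers; we argue in the opposite direction.
Lemma~\ref{lem:average} is the usual averaging argument of group
cohomology. It shortens the computation in \cite[Theorem 2.2]{LV},
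whose intermediate formulas imply it, although only the bound $|Q|^2$
is concluded there. The proofs of Theorems~\ref{thm:isoclinism}
and~\ref{thm:lift} keep two ideas of \cite{LV}, namely enlarging the
coefficients to a torus and using the twisted regular representation.
The first also uses Hall's observation \cite{Hall} that adjoining
central elements preserves the isoclinism class.

\section{Preliminaries}

A \emph{skew brace} is a set $A$ with two group laws $+$ and $\circ$,
neither assumed commutative, related by
\begin{equation}\label{eq:brace}
a\circ(b+c)=a\circ b+\lambda_a(c),
\qquad\text{where }\lambda_a(c)=-a+a\circ c.
\end{equation}
The two laws have the same neutral element $0$, and each $\lambda_a$
is a permutation of $A$. Put $[a,b]_+=a+b-a-b$ and $a*b=-a+a\circ b-b$.
The \emph{annihilator} of $A$ is the ideal
\[
\Ann A=\{a\in A: a+b=b+a=a\circ b=b\circ a\text{ for all }b\in A\}.
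\]
The elements $[a,b]_+$ and $a*b$ generate an additive subgroup $A'$,
the \emph{commutator} of $A$. Thus $A/A'$ is an abelian group in which
$a+b$ and $a\circ b$ have the same image. An abelian group is regarded
as a skew brace whose two laws coincide.

\subsection{Abelian groups}

Write $\widehat X=\Hom(X,\C^\times)$ for the group of characters of an
abelian group $X$. We use two facts; see \cite[\S4.1]{Robinson} and
\cite[Chapter I, \S9]{Lang}.
\begin{enumerate}
\item[(A)] A divisible subgroup of an abelian group is a direct factor.
\item[(B)] If $X$ is a finite abelian group, then $\widehat X\simeq X$,
and evaluation identifies $X$ with the character group of $\widehat X$.
In particular, characters separate the points of $X$.
\end{enumerate}

\subsection{Annihilator extensions}

This subsection recalls the standard language of \cite{RY1} and
\cite[\S1.2]{LV}. Let $Q$ be a skew brace and $K$ a multiplicative
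abelian group. An \emph{annihilator extension} of $Q$ by $K$ is a
surjective homomorphism of skew braces $E\to Q$ with kernel
$K\subseteq\Ann E$.

\begin{defn}
A \emph{factor set} is a pair $c=(\alpha,\mu)$ of maps $Q\times Q\to K$,
equal to $1$ whenever an argument is $0$, such that for all $x,y,z\in Q$
\begin{align}
\label{eq:add}
\alpha(x,y)\,\alpha(x+y,z)&=\alpha(x,y+z)\,\alpha(y,z),\\
\label{eq:mult}
\mu(x,y)\,\mu(x\circ y,z)&=\mu(x,y\circ z)\,\mu(y,z),\\
\label{eq:mixed}
\frac{\mu(x,y)\,\mu(x,z)}{\mu(x,y+z)}
&=\frac{\alpha(x,\lambda_x(z))\,\alpha(y,z)}{\alpha(x\circ y,\lambda_x(z))}.
\end{align}
Under pointwise multiplication, factor sets form an abelian group
$Z^2_b(Q,K)$.
\end{defn}

These conditions say exactly that the operations
\begin{equation}\label{eq:operations}
\begin{aligned}
(k,x)+(l,y)&=(kl\,\alpha(x,y),\,x+y),\\
(k,x)\circ(l,y)&=(kl\,\mu(x,y),\,x\circ y)
\end{aligned}
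\end{equation}
make $K\times Q$ a skew brace with neutral element $(1,0)$. Indeed,
\eqref{eq:add} and \eqref{eq:mult} are the two associative laws, and
\eqref{eq:mixed} is \eqref{eq:brace}, because
\[
\lambda_{(k,x)}(m,z)
=\bigl(m\,\mu(x,z)\,\alpha(x,\lambda_x(z))^{-1},\,\lambda_x(z)\bigr).
\]
We call this skew brace $K\times_cQ$. It is an annihilator extension
of $Q$ by $K=K\times\{0\}$.

Every annihilator extension $E$ has this form. To see this, choose a
set-theoretic section $t\colon Q\to E$ with $t(0)=0$. Since $K$ is
central for both laws, these take the shape \eqref{eq:operations} in
the coordinates $(k,x)\mapsto k+t(x)=k\circ t(x)$.

The \emph{coboundary} of a map $h\colon Q\to K$ with $h(0)=1$ is the pair
\[
\partial h(x,y)=\left(\frac{h(x)h(y)}{h(x+y)},\
\frac{h(x)h(y)}{h(x\circ y)}\right).
\]
For any factor set $c$, the bijection
\begin{equation}\label{eq:rescale}
K\times_{c\,\partial h}Q\to K\times_cQ,\qquad (k,x)\mapsto(kh(x),x),
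\end{equation}
preserves both operations. The case $c=1$ shows that coboundaries are
factor sets. They form a subgroup $B^2_b(Q,K)$.

\section{The Schur multiplier}

From now on, $Q$ is a finite skew brace of order $n$.

\begin{defn}
Put $Z=Z^2_b(Q,\C^\times)$ and $B=B^2_b(Q,\C^\times)$. The quotient
$M_b(Q)=Z/B$ is the \emph{Schur multiplier} of $Q$.
\end{defn}

\begin{lem}\label{lem:average}
If $c\in Z$, then $c^n\in B$.
\end{lem}

\begin{proof}
Write $c=(\alpha,\mu)$ and put $h(x)=\prod_{z\in Q}\alpha(x,z)$, so that
$h(0)=1$. As $z$ runs over $Q$, so do $y+z$ and $\lambda_x(z)$. Hence
the products of \eqref{eq:add} and of \eqref{eq:mixed} over all $z$ read
\[
\alpha(x,y)^n\,h(x+y)=h(x)h(y),\qquad
\mu(x,y)^n=\frac{h(x)h(y)}{h(x\circ y)}.
\]
That is, $c^n=\partial h$.
\end{proof}

\begin{rem}
The exponent $n$ cannot be lowered in general. Let $Q=\Z/(n)$ with both
laws equal to addition, and let $\xi$ be a primitive $n$-th root of
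unity. The two components of any coboundary are equal, so the factor
set given by $\alpha=1$ and $\mu(x,y)=\xi^{xy}$ has order $n$ modulo $B$.
\end{rem}

\section{Schur covers}

\begin{defn}
An annihilator extension $E$ of $Q$ by $K$ is a \emph{Schur cover} of
$Q$ if $K\simeq M_b(Q)$ and $K\subseteq E'$.
\end{defn}

The following is \cite[Theorem 3.4]{LV}.

\begin{thm}\label{thm:existence}
Every finite skew brace $Q$ has a Schur cover.
\end{thm}

\begin{proof}
The group $B$ is the image of $(\C^\times)^{n-1}$ under the homomorphism
$\partial$, so it is divisible. By (A), $Z=B\times X$ for some subgroup
$X\simeq M_b(Q)$. If $c\in X$, then $c^n\in B\cap X=1$ by
Lemma~\ref{lem:average}, so all values of $c$ are $n$-th roots of unity.
Hence $X$ is finite, and $K=\widehat X$ is isomorphic to $M_b(Q)$ by (B).

For $x,y\in Q$, define characters $e_+(x,y)$ and $e_\circ(x,y)$ of $X$ by
\[
e_+(x,y)\colon(\alpha,\mu)\mapsto\alpha(x,y),\qquad
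e_\circ(x,y)\colon(\alpha,\mu)\mapsto\mu(x,y).
\]
The pair $e=(e_+,e_\circ)$ is a factor set with values in $K$, since the
required identities hold at each point of $X$. Let $E=K\times_eQ$.

It remains to show that $K\subseteq E'$. By (B), it is enough to show
that every character $f$ of $E/E'$, viewed as a function on $E$, is
trivial on $K$. Again by (B), the restriction of $f$ to $K$ is
evaluation at some $c=(\alpha,\mu)\in X$. Put $h(x)=f(1,x)$. Applying
$f$ to
\begin{align*}
(1,x)+(1,y)&=(e_+(x,y),0)+(1,x+y),\\
(1,x)\circ(1,y)&=(e_\circ(x,y),0)+(1,x\circ y)
\end{align*}
gives $h(x)h(y)=\alpha(x,y)h(x+y)$ and $h(x)h(y)=\mu(x,y)h(x\circ y)$.
Thus $c=\partial h\in B\cap X=1$, and $f$ is trivial on $K$.
\end{proof}

\subsection{Isoclinism}

The rest of the note concerns arbitrary covers. For $d\in Z^2_b(Q,K)$
and $\chi\in\widehat K$, let $\chi(d)\in Z$ be obtained by applying
$\chi$ to the values of $d$. The \emph{transgression} of $K\times_dQ$
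is the homomorphism
\[
\Tra\colon\widehat K\to M_b(Q),\qquad\chi\mapsto\chi(d)B.
\]

\begin{lem}\label{lem:tra}
The transgression of a Schur cover $E=K\times_dQ$ is bijective.
\end{lem}

\begin{proof}
If $\chi(d)=\partial h$, then $(k,x)\mapsto\chi(k)h(x)$ is a homomorphism
$E\to\C^\times$ for both laws. It is therefore trivial on
$E'\supseteq K$, so $\chi=1$. Thus $\Tra$ is an injection between finite
groups of the same order.
\end{proof}

The elements $[a,b]_+$ and $a*b$ of a skew brace depend only on the
classes of $a$ and $b$ modulo the annihilator. An \emph{isoclinism}
\cite{LViso} from $E_1$ to $E_2$ is a pair of isomorphisms
$E_1/\Ann E_1\to E_2/\Ann E_2$ and $E_1'\to E_2'$ compatible with these
two maps. Isoclinisms can be composed and inverted. The next result is
\cite[Theorem 3.19]{LV}.

\begin{thm}\label{thm:isoclinism}
All Schur covers of $Q$ are isoclinic.
\end{thm}

\begin{proof}
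Let $E_i=K_i\times_{d_i}Q$, for $i=1,2$, be Schur covers, and let $D$ be
the group of all maps $M_b(Q)\to\C^\times$. By Lemma~\ref{lem:tra}, the
characters of $K_i$ can be listed as $\chi_{i,m}$, for $m\in M_b(Q)$,
with $\Tra(\chi_{i,m})=m$. By (B), the map $k\mapsto(\chi_{i,m}(k))_m$
embeds $K_i$ in $D$. This embeds $E_i$ in $G_i=D\times_{d_i}Q$. The
$m$-th coordinates of $d_1$ and $d_2$ both represent $m$, so
$d_1=d_2\,\partial h$ for some $h\colon Q\to D$. Hence $G_1\simeq G_2$
by \eqref{eq:rescale}.

It now suffices to show that $E_i$ is isoclinic to $G_i$. We have
$G_i=E_i+D$ and $D\subseteq\Ann G_i$, so $E_i'=G_i'$. An element $a$
lies in the annihilator exactly when $[a,b]_+=a*b=b*a=0$ for all $b$,
so also $\Ann E_i=E_i\cap\Ann G_i$. The inclusion therefore induces an
isomorphism $E_i/\Ann E_i\to G_i/\Ann G_i$. Together with the identity
of $E_i'$, it is an isoclinism.
\end{proof}

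\section{Representation Theory}

We follow \cite[\S4]{LV}. For $c=(\alpha,\mu)\in Z$, a
\emph{$c$-representation} of $Q$ is a pair of maps
$\beta,\rho\colon Q\to\GL_r(\C)$, with $r\geq1$ and
$\beta(0)=\rho(0)=\id$, such that
\begin{equation}\label{eq:rep}
\begin{gathered}
\beta(x)\beta(y)=\alpha(x,y)\beta(x+y),\qquad
\rho(x)\rho(y)=\mu(x,y)\rho(x\circ y),\\
\rho(x)\beta(y)\rho(x)^{-1}\beta(x)=\mu(x,y)\beta(x\circ y)
\end{gathered}
\end{equation}
for all $x,y\in Q$. The same equations with $c=1$ define a
\emph{representation} of any skew brace.

\begin{defn}
A \emph{lift} of $(\beta,\rho)$ to $E=K\times_dQ$ is a representation
$(\tilde\beta,\tilde\rho)$ of $E$ such that $\tilde\beta(k,x)$ and
$\tilde\rho(k,x)$ are scalar multiples of $\beta(x)$ and $\rho(x)$,
respectively. The extension has the \emph{lifting property} if, for
every $c\in Z$, every $c$-representation has a lift.
\end{defn}

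The following is \cite[Theorem 4.21]{LV}.

\begin{thm}\label{thm:lift}
A finite annihilator extension $E=K\times_dQ$ has the lifting property
exactly when its transgression is onto. In particular, every Schur cover
has this property.
\end{thm}

\begin{proof}
Let $(\beta,\rho)$ be a $c$-representation, with $c=(\alpha,\mu)$.
Consider the following equations for a map $f\colon E\to\C^\times$,
where $u=(k,x)$ and $v=(l,y)$ run over $E$:
\begin{equation}\label{eq:scalars}
f(u+v)=\alpha(x,y)f(u)f(v),\qquad f(u\circ v)=\mu(x,y)f(u)f(v).
\end{equation}
A solution gives the lift $\tilde\beta(u)=f(u)\beta(x)$,
$\tilde\rho(u)=f(u)\rho(x)$. Conversely, given a lift, define $f$ by
$\tilde\beta(u)=f(u)\beta(x)$. The first and third equations of
\eqref{eq:rep} show that $f$ is a solution.

Setting $x=0$ in \eqref{eq:scalars} shows that every solution has the
form $f(k,y)=\chi(k)h(y)$, with $\chi\in\widehat K$ and $h(0)=1$. For a
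map of this form, \eqref{eq:scalars} says that $\chi(d)=c\,\partial h$.
So $(\beta,\rho)$ lifts if and only if $cB$ lies in the image of $\Tra$.

It remains to find a $c$-representation for each $c\in Z$. Let
$G=\C^\times\times_cQ$, and identify $(t,z)\in G$ with $t\varepsilon_z$
in a vector space with basis $\{\varepsilon_z:z\in Q\}$. For $u\in G$,
the permutations $T_u(w)=u+w$ and $U_u(w)=u\circ w$ of $G$ commute with
scalars, so they extend to invertible linear maps. Equation
\eqref{eq:brace} reads $U_uT_v=T_{u\circ v}T_u^{-1}U_u$, so $(T,U)$ is a
representation of $G$. Since $T_{(t,x)}=tT_{(1,x)}$ and
$U_{(t,x)}=tU_{(1,x)}$, the maps $\beta(x)=T_{(1,x)}$ and
$\rho(x)=U_{(1,x)}$ form a $c$-representation.

The last assertion of the theorem follows from Lemma~\ref{lem:tra}.
\end{proof}

\begin{rem}
As in \cite[Definition 4.20]{LV}, lifts are defined for
$c$-representations. The theorem does not extend to all pairs of
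homomorphisms into $\PGL_r(\C)$ satisfying \eqref{eq:rep} modulo scalars.
For example, factor the Mathieu group $M_{23}$ as $PH$, with $|P|=23$
and $H\simeq M_{22}$. The rule $(ph)\circ g=pgh$ gives a skew brace $Q$
with $(Q,+)=M_{23}$ and $(Q,\circ)\simeq P\times H$. The group $M_{23}$
has trivial multiplier \cite{Atlas}, so each class in $M_b(Q)$ contains
a pair $(1,\mu)$. By \eqref{eq:mixed}, each $\mu(x,-)$ is a homomorphism
from the perfect group $M_{23}$ to $\C^\times$, so $\mu=1$. Thus $Q$ is
its own cover. But $M_{22}$ has non-trivial multiplier \cite{Atlas}, so
some homomorphism $\rho\colon(Q,\circ)\to\PGL_r(\C)$ does not lift to
$\GL_r(\C)$. This $\rho$ and the trivial $\beta$ form a pair with no lift.
\end{rem}

\end{document}
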